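\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{A short proof that complementary prisms of vertex-transitive or strongly
regular self-complementary graphs are cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complementary prism $\Gamma\bar{\Gamma}$ consists of a graph $\Gamma$, its
complement $\bar{\Gamma}$, and an edge between the two copies of each vertex.
Orel proved that, for self-complementary~$\Gamma$, it is a core if $\Gamma$ is
strongly regular, or if $\Gamma$ is vertex-transitive and either is a core or
has a complete core. A short self-contained proof of both results is given,
based on a count of triangles and one application of Bessel's inequality. It
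needs no assumption on the core of $\Gamma$. Hence $\Gamma\bar{\Gamma}$ is a
core for every vertex-transitive self-complementary graph $\Gamma$, which
settles a problem posed by Orel.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A core is a graph that has no endomorphisms other than automorphisms. A standard
example is the Petersen graph, which is the complementary prism of the pentagon
in the sense of Haynes, Henning, Slater, and van der Merwe~\cite{haynes}.
Orel~\cite{orel} extended this example to other self-complementary graphs
$\Gamma$. His main results say that $\Gamma\bar{\Gamma}$ is a core if $\Gamma$
is strongly regular \cite[Theorem~5.7]{orel}, and also if $\Gamma$ is
vertex-transitive, provided that $\Gamma$ is a core or has a complete core
\cite[Theorem~5.10]{orel}; see \cite{orel-srg,orel-vt} for the journal versions.
He asked whether the proviso can be dropped \cite[Open Problem~5.12]{orel}, and
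removed it for certain lexicographic products~\cite{orel,orel-lex}. We are not
aware of an earlier solution of this problem.

The proofs in~\cite{orel} start by sorting the possible cores of an arbitrary
complementary prism into five types. A degree count rules out two of them, and
it remains to exclude a core that lies in one half of the prism. For strongly
regular graphs this is done with the spectrum of $\Gamma\bar{\Gamma}$ and the
Lov\'{a}sz theta function. For vertex-transitive graphs there are two further
arguments, one using the clique--coclique bound and the other a fixed point of
an antimorphism.

Here we replace all this by two steps. First, the triangles of $\Gamma$ connect
all its vertices if there are more than five of them. As no triangle meets both
halves of the prism, an endomorphism must send each half into a single half, and
it is injective unless both go into the same one. So no classification of cores
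is needed. Second, there is no homomorphism from $\Gamma\bar{\Gamma}$ to
$\Gamma$. The idea of using the theta function for this purpose is Orel's. We
avoid the spectrum of the prism by going back to the tensor product argument of
Lov\'{a}sz~\cite[Lemma~4]{lovasz}. The new observation is that the matching
edges make his orthonormal system orthogonal to the identity matrix, which adds
a positive term to an inequality that has no room for one. This applies to all
vertex-transitive self-complementary graphs, whatever their core is.

Section~2 contains the notation and three lemmas on self-complementary graphs.
In Section~3 we prove the main result (Theorem~\ref{main}) and recover the fact
that these cores are not Cayley graphs (Corollary~\ref{cayley}). The proof of
Theorem~\ref{main} takes only elementary linear algebra for granted.

\section{Preliminaries}

\subsection{General graph theory}

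Graphs are finite and simple. We write $V(\Gamma)$ for the vertex set,
$u\sim_{\Gamma}v$ for adjacency, and $N_{\Gamma}(v)$ for the neighborhood of
$v$. A \emph{homomorphism} is a map between vertex sets that sends edges to
edges. An injective endomorphism of a finite graph permutes its edges, so it is
an automorphism. A regular graph is \emph{strongly regular} if any two adjacent
vertices have the same number $\lambda$ of common neighbors, and any two
distinct nonadjacent vertices have the same number $\mu$.

The identity matrix and the all-one matrix are denoted by $I$ and $J$. Real
$n\times n$ matrices carry the inner product $\langle X,Y\rangle=\tr(X^{\top}Y)$.
For column vectors it satisfies
\begin{equation}\label{rankone}
\langle ab^{\top},cd^{\top}\rangle=\langle a,c\rangle\langle b,d\rangle
\qquad\textrm{and}\qquad
\langle ab^{\top},I\rangle=\langle a,b\rangle .
\end{equation}

\subsection{Self-complementary graphs}

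A graph $\Gamma$ is \emph{self-complementary} if it has an \emph{antimorphism},
that is, an isomorphism onto $\bar{\Gamma}$. If such a graph is $k$-regular and
has $n$ vertices, then $n=2k+1$. Since $nk$ is even, $n\equiv 1 \pmod 4$.

The following count is well known (cf.~\cite{goodman,rao}).

\begin{lemma}\label{count}
Let $\Gamma$ be a self-complementary graph on $n=2k+1>1$ vertices, which is
strongly regular or vertex-transitive. Then each vertex lies in $k(k-2)/4$
triangles. In the strongly regular case, $\lambda=k/2-1$ and $\mu=k/2$.
\end{lemma}

\begin{proof}
Under either assumption all vertices lie in the same number $t$ of triangles of
$\Gamma$, and hence also in $t$ triangles of $\bar{\Gamma}\cong\Gamma$. So, for
a vertex $v$, the $k$-sets $N_{\Gamma}(v)$ and $N_{\bar{\Gamma}}(v)$ span $t$
and $\binom{k}{2}-t$ edges of $\Gamma$, respectively. Let $e$ be the number of
edges of $\Gamma$ between them. Summing the degrees over each set gives
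$$k^2-k-2t=e=k+2t.$$
Thus $t=k(k-2)/4$ and $e=k^2/2$. In the strongly regular case we have
$2t=k\lambda$ and $e=k\mu$.
\end{proof}

\begin{lemma}\label{connected}
If $\Gamma$ is as in Lemma~\ref{count} and $n>5$, then the edges of $\Gamma$
that lie in triangles form a connected spanning subgraph.
\end{lemma}

\begin{proof}
Here $k\geq 4$. If $\Gamma$ is strongly regular, then $\lambda>0$ and $\mu>0$,
so each edge lies in a triangle and $\Gamma$ is connected.

If $\Gamma$ is vertex-transitive, then all components of the subgraph have the
same order $s$, and $s\geq 3$ by Lemma~\ref{count}. Suppose there is more than
one. Since $n$ is odd, there are at least three, so $s\leq(2k+1)/3$. A component
contains all triangles through any of its vertices. Therefore
$$\frac{k(k-2)}{4}\leq\binom{s-1}{2}\leq\frac{(2k-2)(2k-5)}{18}
<\frac{2k(k-2)}{9},$$
which is false.
\end{proof}

Lemma~\ref{vectors} is due to Lov\'{a}sz. It says that
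$\vartheta(\bar{\Gamma})\leq\sqrt{n}$, and follows from
\cite[Theorems~8 and~9]{lovasz}. We include a direct version of the standard
argument, so that no knowledge of the theta function is required.

\begin{lemma}\label{vectors}
If $\Gamma$ is as in Lemma~\ref{count}, then there are unit vectors $c$ and
$x_v$, $v\in V(\Gamma)$, in $\mathbb{R}^n$ such that
$\langle x_u,x_v\rangle=0$ whenever $u\sim_{\Gamma}v$, and
$\langle c,x_v\rangle^2\geq 1/\sqrt{n}$ for all $v$.
\end{lemma}

\begin{proof}
It suffices to find a positive semidefinite matrix $G$ that vanishes on the
edges of $\Gamma$, has ones on the diagonal, and has constant row sum
$r\geq\sqrt{n}$. Indeed, let $x_v$ be vectors with Gram matrix $G$. Their sum
$z$ satisfies $\langle z,x_v\rangle=r$ and $\|z\|^2=nr$, so $c=z/\|z\|$ gives
$\langle c,x_v\rangle^2=r/n$.

Let $\Gamma$ be strongly regular. By Lemma~\ref{count}, the adjacency matrix
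$\bar{A}$ of $\bar{\Gamma}$ satisfies $\bar{A}^2+\bar{A}=\frac{n-1}{4}(I+J)$.
Hence its eigenvalues lie in $\{k,(-1\pm\sqrt{n})/2\}$, and we can take
$G=I+\frac{2}{1+\sqrt{n}}\bar{A}$, with $r=\sqrt{n}$.

Let $\Gamma$ be vertex-transitive. Now we only need a nonzero positive
semidefinite matrix $H$ that vanishes on the edges of $\Gamma$ and satisfies
$\langle H,J\rangle\geq\sqrt{n}\tr H$, since averaging $H$ over all
automorphisms and rescaling yields $G$. Let $L$ be the space spanned by
$\sqrt{n}I-J$ and the symmetric matrices supported on the edges of~$\Gamma$.
Let $S$ be the compact convex set of positive semidefinite matrices of trace
one. If a member of $S$ is orthogonal to $L$, it serves as $H$. Otherwise, the
element $P$ of least norm in the orthogonal projection of $S$ to $L$ is nonzero,
and $\langle P,X\rangle\geq\|P\|^2>0$ for all $X\in S$. So $P\in L$ is positive
definite. Its diagonal is positive, so after rescaling $P+J=\sqrt{n}I+B$, with
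$B$ supported on the edges of $\Gamma$. The positive definite matrix $P+J$
vanishes on the edges of $\bar{\Gamma}$, and
$$\langle P+J,J\rangle>n^2=\sqrt{n}\tr(P+J).$$
Permuting its rows and columns by an antimorphism gives $H$.
\end{proof}

\subsection{Complementary prism}

The vertex set of $\Gamma\bar{\Gamma}$ is the union of the two \emph{halves}
$W_i=V(\Gamma)\times\{i\}$, $i=1,2$. Its edges join $(u,1)$ to $(v,1)$ if
$u\sim_{\Gamma}v$, $(u,2)$ to $(v,2)$ if $u\sim_{\bar{\Gamma}}v$, and $(v,1)$ to
$(v,2)$ for every $v$. No vertex has two neighbors in the opposite half.
Consequently, as noted in \cite[Lemma~3.3]{orel}, no triangle meets both halves.

\section{The core of $\Gamma\bar{\Gamma}$}

We first show that the prism cannot be mapped into one of its halves.

\begin{lemma}\label{nohom}
If $\Gamma$ is as in Lemma~\ref{count}, then there is no homomorphism from
$\Gamma\bar{\Gamma}$ to~$\Gamma$.
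\end{lemma}

\begin{proof}
Suppose that $f$ is one. Take the vectors from Lemma~\ref{vectors} and put
$a_v=x_{f(v,1)}$, $b_v=x_{f(v,2)}$. Distinct vertices $u,v$ are adjacent in
$\Gamma$ or in $\bar{\Gamma}$, so $\langle a_u,a_v\rangle=0$ or
$\langle b_u,b_v\rangle=0$. The edge between $(v,1)$ and $(v,2)$ gives
$\langle a_v,b_v\rangle=0$. By~\eqref{rankone}, the $n$ matrices
$a_vb_v^{\top}$ together with $I/\sqrt{n}$ form an orthonormal system. Bessel's
inequality for the matrix $cc^{\top}$ now reads
$$1=\|cc^{\top}\|^2\geq
\sum_{v\in V(\Gamma)}\langle c,a_v\rangle^2\langle c,b_v\rangle^2+\frac{1}{n}
\geq 1+\frac{1}{n},$$
a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a self-complementary graph, which is strongly regular or
vertex-transitive. Then $\Gamma\bar{\Gamma}$ is a core.
\end{thm}

\begin{proof}
Let $n=|V(\Gamma)|$. If $n=1$, then $\Gamma\bar{\Gamma}$ is the core $K_2$. If
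$n=5$, then $\Gamma$ is the pentagon and $\Gamma\bar{\Gamma}$ is the Petersen
graph. This is a core because any two of its vertices lie on a common $5$-cycle,
and a homomorphism from a $5$-cycle to a triangle-free graph is injective.

Let $n>5$ and let $\Phi$ be an endomorphism of $\Gamma\bar{\Gamma}$. It maps
each triangle onto a triangle, and hence into one half. By
Lemma~\ref{connected}, applied to $\Gamma$ and to $\bar{\Gamma}$, there are
$i,j\in\{1,2\}$ such that
$$\Phi(W_1)\subseteq W_i\qquad\textrm{and}\qquad\Phi(W_2)\subseteq W_j.$$
Each half induces a copy of $\Gamma$, so $i\neq j$ by Lemma~\ref{nohom}. Thus
$\Phi$ sends edges between the halves to edges between the halves, that is,
\begin{equation}\label{form}
\Phi(v,1)=(\varphi(v),i)\qquad\textrm{and}\qquad\Phi(v,2)=(\varphi(v),j)
\end{equation}
for all $v$, where $\varphi$ is a map on $V(\Gamma)$. If $u\neq v$, then the
copies of $u$ and $v$ are adjacent in one of the halves, whence
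$\varphi(u)\neq\varphi(v)$. So $\Phi$ is injective, and therefore an
automorphism.
\end{proof}

\begin{remark}
Theorem~\ref{main} contains Theorems~5.7 and~5.10 of~\cite{orel}, as well as
Propositions~5.13 and~5.14 there on lexicographic products. It also shows that
the graph asked for in \cite[Open Problem~5.12]{orel} does not exist.
\end{remark}

Orel deduced that complementary prisms are non-Cayley from his description of
their automorphism groups \cite[Corollary~3.9]{orel}. For the graphs considered
here, his argument needs only~\eqref{form}.

\begin{cor}\label{cayley}
If $\Gamma$ is as in Theorem~\ref{main} and has $n>1$ vertices, then the core
$\Gamma\bar{\Gamma}$ is not a Cayley graph.
\end{cor}

\begin{proof}
For the Petersen graph this is well known (see~\cite[Section~3.1]{godsil}), so
let $n>5$ and fix $v\in V(\Gamma)$. If $\Gamma\bar{\Gamma}$ is a Cayley graph,
then some group of automorphisms acts regularly on its vertices. Let $\Phi$ be
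its element with $\Phi(v,1)=(v,2)$. By~\eqref{form}, $\Phi$ swaps the halves and
$\varphi$ is an antimorphism that fixes $v$. Then $\Phi^2$ fixes $(v,1)$, so
$\Phi^2$ and $\varphi^2$ are identity maps. The antimorphism $\varphi$ moves
some vertex $u$, and it maps the pair $\{u,\varphi(u)\}$ to itself. This is
impossible, as $\varphi$ exchanges edges with non-edges.
\end{proof}

\end{document}
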